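\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\defit}[1]{\textsf{#1}}

\title[Gelfand--Kirillov dimension over noetherian domains]{On the failure of exactness and finite partitivity of Gelfand--Kirillov dimension over noetherian domains}
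\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfand--Kirillov dimension is \emph{exact} for an algebra if the dimension of an extension of two modules is always the larger of their dimensions.
It is a long-standing problem whether this holds for all noetherian algebras.
We show that it does not.
Over every field of characteristic zero we construct a noetherian domain of finite Gelfand--Kirillov dimension with a simple module of dimension $8$ that has a self-extension of dimension $9$, and the gap can be made arbitrarily large.
We also construct a noetherian domain of Gelfand--Kirillov dimension one and infinite Krull dimension, for which Gelfand--Kirillov dimension is exact but not finitely partitive.
These two algebras are not affine.
Finally, we show that an affine noetherian domain of Gelfand--Kirillov dimension three need not have an Auslander dualizing complex, answering a question of Bell, Brown, Nazemian, and Smertnig.
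\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an algebra over a field $k$, and write $\GKdim M$ for the Gelfand--Kirillov dimension of an $R$-module $M$.
One says that GK-dimension is \defit{exact} for $R$ if
\[
  \GKdim M=\max\{\GKdim N,\ \GKdim M/N\}
\]
for every finitely generated module $M$ and every submodule $N$.
It is \defit{finitely partitive} if, for every finitely generated $M\neq 0$, there is a bound on the lengths of chains $M=M_0\supsetneq M_1\supsetneq\cdots\supsetneq M_n$ in which every factor has the same GK-dimension as $M$.
These two properties underlie most uses of GK-dimension in noetherian ring theory.
For instance, they yield critical composition series and, when the dimensions are integers, an upper bound for the Krull dimension (see \cite{KL} and \cite[Chapter 8]{MR}).

G.\,M.~Bergman showed in 1981 that exactness can fail for a non-noetherian algebra \cite{Bergman}.
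P.~Tauvel proved exactness for filtered algebras whose associated graded algebra is affine and noetherian \cite{Tauvel}, and T.\,H.~Lenagan proved it for noetherian PI algebras \cite{Lenagan}.
Whether it holds for \emph{every} noetherian algebra has, to our knowledge, been open since then; see \cite{KL} and the test problems in \cite[Appendix]{GW}.
Finite partitivity has a similar status: D.~Rogalski records in \cite[Section 2]{Rogalski-stably} that no noetherian algebra of finite GK-dimension was known for which it fails.

Both problems arise in factorization theory.
J.\,P.~Bell, K.~Brown, Z.~Nazemian, and D.~Smertnig proved that a prime noetherian algebra with an Auslander dualizing complex has bounded factorizations, that is, it is a \defit{BF-ring} \cite[Theorem 6.15]{BBNS}.
Their proof uses an exact, finitely partitive dimension function that drops by precisely one from $R$ to $R/aR$ for each regular nonunit $a$.
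They propose two ways to reach the noetherian algebras of finite GK-dimension.
One is to use GK-dimension itself as the dimension function \cite[Remarks 6.16(4)]{BBNS}.
The other is to show that every affine algebra in this class has an Auslander dualizing complex \cite[Questions 6.18(1)]{BBNS}.

In this paper we settle the problems of exactness and of finite partitivity, and we show that neither approach works in general.
We prove the following.
\begin{enumerate}
\item Let $\operatorname{char}k=0$ and $r\ge 3$.
There are a noetherian domain $R$ of finite GK-dimension over $k$, a simple $R$-module $S$, and an exact sequence $0\to S\to M\to S\to 0$ with
\[
  \GKdim S=2r+2\qquad\text{and}\qquad \GKdim M=3r
\]
(Theorem~\ref{t:exact}).
\item Over $k=\bC(s)$ there is a noetherian domain of GK-dimension $1$ and infinite Krull dimension for which GK-dimension is exact but not finitely partitive (Theorem~\ref{t:partitive}).
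\item Let $\operatorname{char}k=0$ and $n\ge2$.
There is an affine noetherian domain $R$ of GK-dimension $n+1$ that has no Auslander dualizing complex, and that contains a nonzero element $a$ with $\GKdim R/aR=1$ (Theorem~\ref{t:dualizing}).
\end{enumerate}

The main result is (1).
Here $R$ is a skew group algebra $C\rtimes\bZ^{r+1}$ with $C$ commutative, and $S$ and $M$ are induced from factor rings $k(z)$ and $k(z)[\varepsilon]/(\varepsilon^2)$ of $C$.
Their growth is governed by the number of poles of the images of $g(c)$, for $c\in C$ and $g\in\bZ^{r+1}$.
We arrange that the images in $k(z)$ of the translates of one particular element are divided differences $(Y^b-\gamma^b)/(Y-\gamma)$, with $Y$ a power of $z$.
Their apparent poles cancel.
After a first-order perturbation they no longer cancel, and they outnumber all other poles.
The difficulty is to make $C$ noetherian without introducing these poles, or equally many others, into $S$.

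For this we use two known ideas.
One is the construction of valuation rings from algebraically independent power series, as in M.~Nagata's examples \cite[Appendix]{Nagata}.
The other is that one can blow up a critically dense orbit and stay noetherian, as in the work of Rogalski \cite{Rogalski-generic} and of D.\,S.~Keeler, Rogalski, and J.\,T.~Stafford \cite{KRS}; compare also W.~Heinzer's theorem on Krull overrings \cite{Heinzer}.

The ring in (2) is a union of orders in cyclic division algebras.
As with classical tiled orders, its multiplication is determined by a distance function.
The ring in (3) is due to Bell and Rogalski \cite{BR}; our contribution is to show that it has no Auslander dualizing complex.
For the related connected graded rings of \cite{KRS}, it was already known that there is no \emph{balanced} dualizing complex.

The algebras in (1) and (2) are not affine, and we do not decide either problem for affine noetherian algebras.
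Nor do we decide whether every affine noetherian algebra of finite GK-dimension is a BF-ring \cite[Questions 6.18(2)]{BBNS}.
Sections \ref{s:exact}, \ref{s:partitive}, and \ref{s:dualizing} do not depend on each other.

\section{Preliminaries}

Noetherian means left and right noetherian, and modules are right modules.
``Almost all'' means all but finitely many.
A \defit{subframe} of a $k$-algebra $R$ is a finite-dimensional subspace containing $1$.
For a nonzero $R$-module $M$,
\[
  \GKdim M=\sup_{V,\,M_0}\ \limsup_{n\to\infty}\frac{\log\dim_k M_0V^n}{\log n},
\]
where $V$ runs through the subframes of $R$ and $M_0$ through the nonzero finite-dimensional subspaces of $M$.
If $M=mR$, it suffices to take $M_0=km$.
For a subset $U$ of a $k$-algebra, $\langle U\rangle^n$ denotes the $k$-span of all products of at most $n$ elements of $U$, including the empty product.

\begin{lemma}\label{l:exp}
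Let $\operatorname{char}k=0$, let $q_1,\dots,q_r$ be distinct prime numbers, and let $a$ be a nonzero Laurent polynomial in $r$ variables over $k$.
Then $a(q_1^b,\dots,q_r^b)\ne0$ for almost all $b\in\bZ$.
\end{lemma}

\begin{proof}
The value is $\sum_i\alpha_i\lambda_i^b$, with distinct positive rationals $\lambda_i$ and with $\alpha_i\in k$ not all zero.
After applying a suitable $\bQ$-linear map $k\to\bQ$ and discarding zero terms, we may assume that all $\alpha_i$ lie in $\bQ^\times$.
The term with the largest $\lambda_i$ dominates as $b\to\infty$, and the one with the smallest dominates as $b\to-\infty$.
\end{proof}

\subsection*{Poles of rational functions}
For an effective divisor $\mathfrak d$ on $\mathbb P^1_k$, let $\cL(\mathfrak d)\subseteq k(z)$ be the space of functions whose poles are bounded by $\mathfrak d$.
It has dimension $\deg\mathfrak d+1$.
For a finite set $U\subseteq k(z)$, let $\Pol(U)$ be the least effective divisor $\mathfrak d$ with $U\subseteq\cL(\mathfrak d)$, and put $\delta(U)=\deg\Pol(U)$.
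Then
\begin{equation}\label{e:poles}
  \delta(U\cup U')\le\delta(U)+\delta(U')\qquad\text{and}\qquad\langle U\rangle^n\subseteq\cL(n\Pol(U)).
\end{equation}
Moreover, $\delta(\{a_1/a_2\})\le\max\{\deg a_1,\deg a_2\}$ for $a_1,a_2\in k[z]$ with $a_2\neq0$.

\subsection*{Induced modules}
Let $G=\bZ^N$ act by automorphisms on a commutative $k$-algebra $C$.
Let $R=C\rtimes G=\bigoplus_{g\in G}Cg$ be the skew group algebra, in which $gc=g(c)g$.
A surjective $k$-algebra homomorphism $\rho\colon C\to\Lambda$ gives a cyclic $R$-module
\[
  \Lambda\otimes_CR=\bigoplus_{g\in G}\Lambda\otimes g
\]
with generator $m=1\otimes1$, on which
\begin{equation}\label{e:induced}
  (\lambda\otimes g)\,c=\lambda\rho(g(c))\otimes g\qquad\text{and}\qquad(\lambda\otimes g)\,g'=\lambda\otimes gg'.
\end{equation}
Put $G_n=[-n,n]^N\cap G$.
For a finite set $W\subseteq C$, let $V_W$ be the subframe spanned by $W$ and $G_1$.

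\begin{lemma}\label{l:growth}
Keep this notation, and let $U_n=\{\,\rho(g(c)):g\in G_n,\ c\in W\,\}$.
\begin{enumerate}
\item $\dim_k mV_W^n\le(2n+1)^N\dim_k\langle U_n\rangle^n$.
\item Let $g,g_1,g_2\in G_n$, and let $c_1$, $c_2$ each be a product of at most $ln$ elements of $W$.
Then $\rho\big(g_1(c_1)g_2(c_2)\big)\otimes g\in mV_W^{(2l+5)n}$.
\item Suppose that the $G$-translates of $\mathcal W\subseteq C$ generate the $k$-algebra $C$.
Then, to compute $\GKdim(\Lambda\otimes_CR)$, it suffices to use the subframes $V_W$ with $W\subseteq\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:induced} and induction, $mV_W^n\subseteq\bigoplus_{g\in G_n}\langle U_n\rangle^n\otimes g$.

(2) The element equals $m\,g_1c_1g_1^{-1}\,g_2c_2g_2^{-1}\,g$, and $G_n\subseteq V_W^n$.

(3) Every subframe of $R$ is contained in a power of such a $V_W$.
\end{proof}

\section{Failure of exactness}\label{s:exact}

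In this section $k$ is a field of characteristic zero.
Fix $r\ge3$, put $d=r-2$, and choose distinct prime numbers $q_0,q_1,\dots,q_r$.
Consider the rational function fields
\[
  F=k(z)\ \subseteq\ E=F(e_1,\dots,e_{d+1},w_1,\dots,w_r)\ \subseteq\ K=E(x,y).
\]
Set $e_0=z$.
For a polynomial $P=\sum_ip_iX^i\in\bZ[X]$ of degree at most $d+1$, and for $h\in\bZ^r$, write
\[
  e^P=e_0^{p_0}\cdots e_{d+1}^{p_{d+1}},\qquad w^h=w_1^{h_1}\cdots w_r^{h_r},\qquad q^h=q_1^{h_1}\cdots q_r^{h_r},\qquad\gamma_h=q_0q^h.
\]
We let $g=(b,h)\in G=\bZ\times\bZ^r$ act on $K$ by
\begin{equation}\label{e:action}
  g(e^P)=e^{P(X+b)},\qquad g(w_i)=q_i^bw_i,\qquad g(x)=q^hx,\qquad g(y)=q^{bh}w^hx^by.
\end{equation}
This is an action by $F$-automorphisms.
Only the last formula needs checking, and for $g'=(b',h')$ we find
\[
  g'(g(y))=q^{bh}\cdot q^{b'h}w^h\cdot q^{bh'}x^b\cdot q^{b'h'}w^{h'}x^{b'}y=q^{(b+b')(h+h')}w^{h+h'}x^{b+b'}y.
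\]
Put $\sigma=(1,0)$.
On $E$, the element $(b,h)$ acts as $\sigma^b$.

\subsection{The ring}
We first construct a subring of $E$ whose elements can be evaluated at every integer.

\begin{lemma}\label{l:A}
There are a principal ideal domain $A$, with $F[e_i^{\pm1},w_i^{\pm1}]\subseteq A\subseteq E$ and $\sigma(A)=A$, and $F$-algebra homomorphisms $A\to F$, $a\mapsto a(b)$, for $b\in\bZ$, with the following properties.
\begin{enumerate}
\item $(\sigma a)(b)=a(b+1)$, $\ e^P(b)=z^{P(b)}$, and $w_i(b)=q_i^b$.
\item If $a\ne0$, then $a(b)\ne0$ for almost all $b$.
\item The maximal ideals of $A$ are the kernels of these homomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $1+t\bQ[[t]]$ is uncountable.
It therefore contains $d+1+r$ series that are algebraically independent over $\bQ$, one of which is $1+t$.
Expanding the coefficients of a relation in a $\bQ$-basis of $F$ shows that they remain algebraically independent over $F$.
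Sending $e_1,\dots,e_{d+1},w_1,\dots,w_r$ to these series, with $w_1\mapsto1+t$, gives an $F$-embedding $\iota\colon E\to F((t))$.
Define valuations $\nu_b(a)=\ord_t\iota(\sigma^ba)$ on $E$, and let
\[
  A=\{\,a\in E:\nu_b(a)\ge0\text{ for all }b\in\bZ\,\}.
\]
For $a\in A$, let $a(b)$ be the constant term of $\iota(\sigma^ba)$.
Then $A$ is $\sigma$-stable, contains the Laurent polynomial ring, and satisfies (1).

Let $a=\sum_Pe^Pa_P$ be a nonzero polynomial, with $a_P\in k[w_1,\dots,w_r]$.
Then
\[
  a(b)=\sum_Pz^{P(b)}a_P(q_1^b,\dots,q_r^b).
\]
For almost all $b$ the finitely many exponents $P(b)$ are distinct.
By Lemma~\ref{l:exp}, it follows that $\nu_b(a)=0$ for almost all $b$.
The same is then true of every $a\in E^\times$, which gives (2).

The element $\pi_b=w_1-q_1^b$ has $\nu_b(\pi_b)=1$ and $\nu_{b'}(\pi_b)=0$ for $b'\ne b$.
Hence $\pi_bA$ is the kernel of $a\mapsto a(b)$, and it is a maximal ideal.
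Moreover, each nonzero $a\in A$ is a unit times the finite product $\prod_b\pi_b^{\nu_b(a)}$.
So every nonzero prime ideal of $A$ is one of the $\pi_bA$.
This proves (3).
Since all its prime ideals are principal, $A$ is a principal ideal domain.
\end{proof}

Next let
\[
  \cS=\{\,s\in F[x]:s(\gamma_h)\ne0\text{ for all }h\in\bZ^r\,\},\qquad A'=F[x]\cS^{-1},\qquad B=A[x]\cS^{-1}.
\]
The ring $B$ is noetherian and $G$-stable, and it is generated by $A$ and $A'$.
Since $x$ and the $w_i$ are units of $B$, the polynomial ring $B[y]$ is $G$-stable as well.
Put
\[
  u=y-e_{d+1},\qquad v=x-e_d,\qquad f=u/v,
\]
and write $u_g$, $v_g$, $f_g$ for the images of these elements under $g\in G$.
Our rings are
\[
  C=B[y][\,f_g:g\in G\,]\subseteq K\qquad\text{and}\qquad R=C\rtimes G.
\]

For $g=(b,h)$ define
\[
  \xi_g=q^{-h}e^{(X+b)^d}\in A\qquad\text{and}\qquad\eta_g=w^{-h}e^{X(X+b)^d}\in A.
\]
The $\xi_g$ are pairwise distinct and transcendental over $F$.
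From \eqref{e:action} we get
\begin{equation}\label{e:centre}
  v_g=q^h(x-\xi_g)\qquad\text{and}\qquad u_g\big|_{x=\xi_g}=w^he^{b(X+b)^d}\,(y-\eta_g).
\end{equation}
The next lemma says that the points $(\xi_g,\eta_g)$ are closed in $\operatorname{Spec}B[y]$ and form a critically dense set.

\begin{lemma}\label{l:dense}
\begin{enumerate}
\item For each $g\in G$, the substitution $x\mapsto\xi_g$, $y\mapsto\eta_g$ induces an isomorphism $B[y]/(u_g,v_g)\cong E$.
\item If $0\ne\Phi\in E[x,y]$, then $\Phi(\xi_g,\eta_g)\ne0$ for almost all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g=(b,h)$.
By \eqref{e:centre}, the ring $B/v_gB$ is the localization of $A$ at the nonzero elements $s(\xi_g)$ with $s\in\cS$.
Let $j\in\bZ$ and put
\[
  \alpha=\xi_g(j)=q^{-h}z^{(j+b)^d}\in F.
\]
Either $\alpha\notin k$ or $\alpha=q^{-h}$, and in both cases $\alpha$ differs from every $\gamma_{h'}=q_0q^{h'}$.
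Thus $x-\alpha\in\cS$.
Its image $\xi_g-\alpha$ lies in the kernel of evaluation at $j$.
By Lemma~\ref{l:A}(3), every maximal ideal of $A$ therefore contains an inverted element, and so $B/v_gB=E$.
The second formula in \eqref{e:centre} now gives the claim.

(2) Clearing denominators, we may write $\Phi=\sum_{j\in J}\Phi_j(x)y^j$, where each $\Phi_j$ is a nonzero polynomial over $k$ in $e_0,\dots,e_{d+1},w_1,\dots,w_r,x$.
Because the $\xi_g$ are distinct, for almost all $g$ every term $\Phi_j(\xi_g)\eta_g^j$ is a nonzero Laurent polynomial in the $e_i$ and $w_i$.
It suffices to show that, for almost all $g$, no two of these terms have a monomial in common.

For $g=(b,h)$, a monomial $e^Pw^lx^i$ of $\Phi_j$ contributes a scalar multiple of
\[
  e^{P+(i+jX)(X+b)^d}\,w^{l-jh}.
\]
Suppose that a monomial $e^{P'}w^{l'}x^{i'}$ of $\Phi_{j'}$, with $j'\ne j$, contributes the same monomial.
Then
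\[
  (j-j')h=l-l'\qquad\text{and}\qquad\big((i-i')+(j-j')X\big)(X+b)^d=P'-P.
\]
The first equation determines $h$.
The second shows that $P'-P$ is nonzero and, as $d\ge1$, that $-b$ is one of its roots.
Since $\Phi$ has only finitely many monomials, only finitely many $g$ arise in this way.
\end{proof}

\begin{proposition}\label{p:ring}
The ring $R$ is a noetherian domain of finite GK-dimension over $k$.
\end{proposition}

\begin{proof}
We first show that $C$ is noetherian.
Let $I$ be a nonzero ideal of $C$.
Since $K$ is the quotient field of $A[x,y]\subseteq C$, the ideal $I$ contains a nonzero $\Phi\in A[x,y]$.
By Lemma~\ref{l:dense} there is a finite set $\Sigma\subseteq G$ such that $\Phi$, $u_g$, $v_g$ generate the unit ideal of $B[y]$ for all $g\notin\Sigma$.
In $C$ we have $u_g=v_gf_g$, so $v_g$ is a unit modulo $\Phi C$ for all $g\notin\Sigma$.
The natural map $B[y][\,f_g:g\in\Sigma\,]\to C/\Phi C$ therefore extends to a homomorphism
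\[
  B[y][\,f_g:g\in\Sigma\,][\,v_g^{-1}:g\notin\Sigma\,]\longrightarrow C/\Phi C.
\]
Its image contains the class of every $f_g$, so it is surjective.
Its source is a localization of a finitely generated $B$-algebra.
Hence $C/\Phi C$ is noetherian, and $I$ is finitely generated.

Thus $C$ is a noetherian domain.
So is $R$, being an iterated skew Laurent polynomial ring over $C$.

We bound $\GKdim R$ using Lemma~\ref{l:growth} with $\rho=\mathrm{id}_C$.
The field $K$ is rational in $2r+2$ variables over $k$.
Let $L_l$ be the span of the Laurent monomials in these variables with all exponents in $[-l,l]$.
Given a finite set $W\subseteq C$, choose $l$ and $0\ne a\in L_l$ with $W\subseteq a^{-1}L_l$.
By \eqref{e:action}, we have $g(L_l)\subseteq L_{O(n^{d+1})}$ for $g\in G_n$.
Put $a_n=\prod_{g\in G_n}g(a)$.
This product has $O(n^{r+1})$ factors, and $(r+1)+(d+1)=2r$.
Hence
\[
  U_n\cup\{1\}\subseteq a_n^{-1}L_{O(n^{2r})}\qquad\text{and}\qquad\langle U_n\rangle^n\subseteq a_n^{-n}L_{O(n^{2r+1})}.
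\]
It follows that $\GKdim R\le(r+1)+(2r+1)(2r+2)$.
\end{proof}

\subsection{The modules}
Let $\Lambda=F[\varepsilon]/(\varepsilon^2)$.
Define an $F$-algebra homomorphism $\rho\colon B[y]\to\Lambda$ by
\[
  \rho(a)=a(0)\ \text{ for }a\in A,\qquad\rho(x)=q_0,\qquad\rho(y)=1+\varepsilon.
\]
This is possible because no element of $\cS$ vanishes at $q_0$.
For $g=(b,h)$, $a\in A$, and $a'\in A'$, we have
\begin{equation}\label{e:values}
  \rho(g(a))=a(b),\qquad\rho(g(a'))=a'(\gamma_h),\qquad\rho(g(y))=\gamma_h^b(1+\varepsilon),
\end{equation}
where $a'(\gamma_h)$ is the value at $x=\gamma_h$.
In particular, $\rho$ sends $v_g$ to
\[
  p_g=\gamma_h-z^{b^d}\in F,
\]
which is nonzero because $\gamma_h\ne1$.
So $\rho$ extends to a surjection $\rho\colon C\to\Lambda$, and
\begin{equation}\label{e:key}
  \rho(f_g)=\ell_g+\varepsilon\,\frac{\gamma_h^b}{p_g},\qquad\text{where}\quad\ell_g=\frac{\gamma_h^b-(z^{b^d})^b}{\gamma_h-z^{b^d}}.
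\end{equation}
For every $b\in\bZ$ and $\gamma\in k^\times$, the quotient $(\gamma^b-Y^b)/(\gamma-Y)$ is a Laurent polynomial in $Y$ with exponents in $[-|b|,|b|]$.
Thus \emph{$\ell_g$ is a Laurent polynomial in $z$}, with exponents of absolute value at most $|b|^{d+1}$.
This is the cancellation on which the example rests.

Let $\bar\rho\colon C\to F$ be the reduction of $\rho$ modulo $\varepsilon$, and put
\[
  S=F\otimes_CR\qquad\text{and}\qquad M=\Lambda\otimes_CR.
\]

\begin{lemma}\label{l:simple}
The module $S$ is simple, and there is an exact sequence $0\to S\to M\to S\to0$.
\end{lemma}

\begin{proof}
For $g=(b,h)$, the summand $F\otimes g$ of $S$ is a simple $C$-module.
On it $w_1$ acts as $q_1^b$ and $x$ acts as $\gamma_h$, so these summands are pairwise non-isomorphic.
A nonzero submodule of $S$ therefore contains one of them, and each of them generates $S$.

Since $R$ is free as a left $C$-module, the sequence $0\to\varepsilon\Lambda\to\Lambda\to F\to0$ remains exact after tensoring with $R$.
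Finally, $\varepsilon\Lambda\cong F$ as $C$-modules.
\end{proof}

\begin{lemma}\label{l:upper}
We have $\GKdim S\le2r+2$ and $\GKdim M\le3r$.
\end{lemma}

\begin{proof}
The $G$-translates of $A\cup A'\cup\{y,f\}$ generate the $k$-algebra $C$.
Let $W$ be a finite subset of this set.
Let $U_n\subseteq\Lambda$ be as in Lemma~\ref{l:growth}, and let $\bar U_n$ be its image in $F=k(z)$.
We claim that
\begin{equation}\label{e:few}
  \delta(\bar U_n)=O(n^r).
\end{equation}
By \eqref{e:poles}, we may treat the elements of $W$ one at a time, using \eqref{e:values} and \eqref{e:key}.
\begin{itemize}
\item Let $a\in A$.
Write $a=a_1/a_2$, with polynomials $a_1$, $a_2$ over $k$ in the $e_i$ and $w_i$.
Then $a(b)=a_1(b)/a_2(b)$ for almost all $b$, by Lemma~\ref{l:A}(2).
For $|b|\le n$, the Laurent polynomials $a_1(b)$ and $a_2(b)$ have exponents of size $O(n^{d+1})$.
There are only $2n+1$ values of $b$, so $a$ contributes $O(n^{d+2})=O(n^r)$.
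\item Let $a'\in A'$.
Write $a'=a_1/a_2$ with $a_1,a_2\in k[z,x]$ and $a_2\in\cS$.
Since $\gamma_h\in k$, the numerator and denominator of $a'(\gamma_h)$ have degrees bounded independently of $h$.
There are $(2n+1)^r$ values of $h$, so $a'$ contributes $O(n^r)$.
\item The element $y$ contributes only constants, which have no poles.
\item The element $f$ contributes the $\ell_g$ with $g\in G_n$.
These have poles only at $0$ and $\infty$, of order at most $n^{d+1}$.
Together they contribute at most $2n^{d+1}$.
\end{itemize}
This proves \eqref{e:few}.
By \eqref{e:poles} we get $\dim_k\langle\bar U_n\rangle^n=O(n^{r+1})$, and Lemma~\ref{l:growth} gives $\GKdim S\le2(r+1)$.

Now let $\mathfrak d=\Pol(\bar U_n)$ and $\mathfrak d'=\Pol(\{\,p_g^{-1}:g\in G_n\,\})$.
Then $\deg\mathfrak d'\le(2n+1)^{r+1}n^d$.
By \eqref{e:values} and \eqref{e:key}, we have $U_n\subseteq\cL(\mathfrak d)+\varepsilon\cL(\mathfrak d')$.
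Since $\varepsilon^2=0$, it follows that
\[
  \langle U_n\rangle^n\subseteq\cL(n\mathfrak d)+\varepsilon\cL(n\mathfrak d+\mathfrak d').
\]
This space has dimension $O(n^{r+1+d})$.
Hence $\GKdim M\le2(r+1)+d=3r$.
\end{proof}

\begin{lemma}\label{l:lower}
We have $\GKdim S\ge2r+2$ and $\GKdim M\ge3r$.
\end{lemma}

\begin{proof}
For $S$, take $W=\{(x-z)^{-1}\}\subseteq A'$.
By Lemma~\ref{l:growth}(2), the space $mV_W^{7n}$ contains
\[
  (\gamma_h-z)^{-j}\otimes g\qquad\text{for }h\in[-n,n]^r,\ \ 1\le j\le n,\ \ g\in G_n.
\]
These elements are linearly independent over $k$, and there are at least $n^{2r+2}$ of them.

For $M$, take $W=\{f,e_0,\dots,e_{d-1}\}$ and $n\ge2$.
Consider the pairs $(g,j)$ with
\begin{equation}\label{e:range}
  g=(b,h)\in G_n,\qquad b\ge1,\qquad0\le j<b^d.
\end{equation}
Expanding $j$ in base $n$ gives $j=P(n)$, where $P$ has degree less than $d$ and coefficients in $[0,n-1]$.
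So $e^P$ is a product of at most $dn$ elements of $W$, and $\rho(\sigma^n(e^P))=z^j$.
By Lemma~\ref{l:growth}(2),
\begin{equation}\label{e:many}
  z^j\rho(f_g)\otimes g'\in mV_W^{(2d+5)n}\qquad\text{for all }g'\in G_n.
\end{equation}

We show that these elements are linearly independent over $k$.
By \eqref{e:key}, the coefficient of $\varepsilon$ in $z^j\rho(f_g)$ is $\gamma_h^b\,z^j/p_g$, and here $j<\deg p_g$.
By the uniqueness of partial fractions, it suffices to show that the polynomials $p_g$ with $b\ge1$ are pairwise coprime.
If $p_{(b,h)}$ and $p_{(b',h')}$ have a common root $\zeta$, then
\[
  \gamma_h^{\,(b')^d}=\zeta^{(bb')^d}=\gamma_{h'}^{\,b^d}.
\]
Comparing the exponents of the prime $q_0$ gives $b=b'$, and then $h=h'$.

There are at least $n^r\sum_{b=1}^nb^d\ge n^{r+d+1}/(d+1)$ pairs as in \eqref{e:range}.
Thus \eqref{e:many} gives
\[
  \dim_kmV_W^{(2d+5)n}\ \ge\ \frac{n^{2r+d+2}}{d+1}\ =\ \frac{n^{3r}}{d+1}.\qedhere
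\]
\end{proof}

\begin{theorem}\label{t:exact}
Let $k$ be a field of characteristic zero and let $r\ge3$.
There exist a noetherian domain $R$ of finite GK-dimension over $k$, a simple $R$-module $S$, and an exact sequence $0\to S\to M\to S\to0$ such that
\[
  \GKdim S=2r+2<3r=\GKdim M.
\]
In particular, GK-dimension is not exact for $R$, even on modules of length two.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{p:ring} with Lemmas \ref{l:simple}, \ref{l:upper}, and \ref{l:lower}.
\end{proof}

\section{Failure of finite partitivity}\label{s:partitive}

In this section $k=\bC(s)$ and $L=k(s^{1/2},s^{1/4},\dots)$.
Let $\Gamma_m\subseteq\bC^\times$ be the group of $2^m$-th roots of unity, and let $\Gamma=\bigcup_m\Gamma_m$.
Let $\tau$ be the $k$-automorphism of $L$ with $\tau(s^a)=\exp(2\pi\sqrt{-1}\,a)s^a$ for $a\in\bZ[1/2]$.
The elements $s^a$ with $0\le a<1$ form a $k$-basis of $L$.
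We index this basis as $(u_\gamma)_{\gamma\in\Gamma}$, so that $\tau(u_\gamma)=\gamma u_\gamma$.

Let $T$ be the skew Laurent polynomial ring in $x$ over $L$ in which $\lambda x=x\tau(\lambda)$, and let $D=k[x^{\pm1}]$.
Then $T$ is a domain, and
\[
  T=\bigoplus_{\gamma\in\Gamma}Du_\gamma,\qquad u_\gamma c(x)=c(\gamma x)u_\gamma\ \text{ for }c\in D,\qquad u_\gamma u_\beta\in k^\times u_{\gamma\beta}.
\]

For each integer $i\ge1$, let $\Omega_i=i\Gamma\subseteq\bC^\times$.
These orbits are disjoint, and we denote their union by $\Omega$.
For each $i$ choose a surjection $\varphi\colon\Omega_i\to\bN_0^i$ such that $\varphi(i\beta)$ depends only on the order of $\beta$, and is zero when this order is at most $2^i$.
For $p,p'\in\Omega_i$, let $d(p,p')$ be the $\ell^1$-distance between $\varphi(p)$ and $\varphi(p')$.

Let $\gamma\in\Gamma_m$.
If $\beta\notin\Gamma_m$, then $\beta$ and $\gamma\beta$ have the same order.
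Hence $d(i\beta,\gamma i\beta)=0$ unless $\beta\in\Gamma_m$ and $i<m$.
We can therefore define
\[
  c_\gamma=\prod_{p\in\Omega}(x-p)^{d(p,\gamma p)}\in\bC[x],\qquad\theta_\gamma=c_\gamma u_\gamma,\qquad R=\bigoplus_{\gamma\in\Gamma}D\theta_\gamma\subseteq T.
\]
We have $\theta_1=1$ and $\theta_\gamma D=D\theta_\gamma$.
Since $\theta_\gamma\theta_\beta=c_\gamma(x)c_\beta(\gamma x)u_\gamma u_\beta$, we also have
\begin{equation}\label{e:tiled}
  \theta_\gamma\theta_\beta\in k^\times\prod_{p\in\Omega}(x-p)^{d(p,\gamma p)+d(\gamma p,\gamma\beta p)-d(p,\gamma\beta p)}\ \theta_{\gamma\beta}.
\end{equation}
By the triangle inequality, $R$ is a subalgebra of $T$.
It is the union of the subalgebras $R_m=\bigoplus_{\gamma\in\Gamma_m}D\theta_\gamma$, and $R_m$ is a finitely generated module over its central subalgebra $Z_m=k[x^{\pm2^m}]$.

\begin{lemma}\label{l:factor}
Let $\pi$ be an irreducible element of $D$.
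\begin{enumerate}
\item The right $R$-module $R/\pi R$ is noetherian.
\item If $\pi=x-i$ for an integer $i\ge1$, then the lattice of submodules of $R/\pi R$ is isomorphic to the lattice of upward closed subsets of $\bN_0^i$ in the product order.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R/\pi R=\bigoplus_\gamma M_\gamma$ with $M_\gamma=(D/\pi D)\theta_\gamma$.
Each $M_\gamma$ is a simple right $D$-module, with annihilator $\pi(\gamma^{-1}x)D$.
The stabilizer $\Delta\subseteq\Gamma$ of the ideal $\pi D$ acts freely on the nonzero roots of $\pi$, so it is finite.
The isotypic components of $R/\pi R$ over $D$ are thus the finite-dimensional spaces $M_{\gamma\Delta}=\bigoplus_{\beta\in\gamma\Delta}M_\beta$.
Every submodule $N$ is the sum of its intersections with them.

Suppose first that $\pi$ has no root in $\Omega$.
By \eqref{e:tiled}, each $\theta_\beta$ acts injectively on $R/\pi R$, and it maps $M_{\gamma\Delta}$ into $M_{\gamma\beta\Delta}$.
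So $\dim_k(N\cap M_{\gamma\Delta})$ does not depend on $\gamma$.
It follows that $R/\pi R$ has length at most $\dim_kM_\Delta$.

Otherwise we may assume that $\pi=x-p$ with $p\in\Omega_i$.
Then $\Delta$ is trivial, and every submodule is a sum of some of the one-dimensional spaces $M_\gamma$.
Partially order $\bN_0^i$ by declaring $a\preceq a'$ if each coordinate $a_l$ lies weakly between $\varphi(p)_l$ and $a'_l$.
By \eqref{e:tiled},
\[
  M_{\gamma'}\subseteq M_\gamma R\iff d(p,\gamma p)+d(\gamma p,\gamma'p)=d(p,\gamma'p)\iff\varphi(\gamma p)\preceq\varphi(\gamma'p).
\]
Since $\varphi$ is surjective, the submodules correspond to the upward closed subsets of $(\bN_0^i,\preceq)$.
If $p=i$, then $\varphi(p)=0$ and $\preceq$ is the product order.
This proves (2).

In general, $\bN_0^i$ is covered by the $2^i$ closed orthants with vertex $\varphi(p)$.
On each of them, $a\mapsto(|a_l-\varphi(p)_l|)_l$ is an order embedding into $\bN_0^i$ with the product order.
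An infinite strictly ascending chain of upward closed sets would give a sequence $a^{(1)},a^{(2)},\dots$ with $a^{(j)}\not\preceq a^{(j')}$ for all $j<j'$.
Infinitely many of its terms would lie in one orthant, contrary to Dickson's lemma.
\end{proof}

\begin{theorem}\label{t:partitive}
The ring $R$ is a noetherian domain of GK-dimension $1$ over $k=\bC(s)$, and it has infinite Krull dimension.
For $R$, GK-dimension is exact but not finitely partitive.
\end{theorem}

\begin{proof}
Let $0\ne a\in R_m$.
Then $a$ is integral over $Z_m$.
As $R$ is a domain, an integral equation of least degree has nonzero constant term, so $aR_m\cap Z_m\ne0$.
Hence each nonzero right ideal of $R$ contains a nonzero $c\in D$.
A factorization of $c$ in $D$ gives a finite filtration of $R/cR$ with factors $R/\pi R$.
By Lemma~\ref{l:factor}(1), the module $R/cR$ is noetherian.
Thus $R$ is right noetherian.

There is a $\bC$-linear involution of $T$, reversing products, that fixes $x$ and sends $s^a$ to $s^{-a}$.
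It preserves $D$ and sends $\theta_\gamma$ to
\[
  u_\gamma^{-1}c_\gamma(x)=c_\gamma(\gamma^{-1}x)u_\gamma^{-1}\in k^\times\theta_{\gamma^{-1}},
\]
where we use the symmetry of $d$.
So it preserves $R$, and $R$ is left noetherian too.

Every subframe of $R$ lies in some $R_m$.
Hence $\GKdim R=1$.
If $0\ne a\in R_m$, then $R_{m'}/aR_{m'}$ is finite-dimensional for all $m'\ge m$, by the first paragraph.
So every nonzero torsion module has GK-dimension $0$.
Every other nonzero module contains a copy of $R$ and has GK-dimension $1$.
As an extension of torsion modules is torsion, GK-dimension is exact.

By Lemma~\ref{l:factor}(2), the torsion module $R/(x-1)R$ has an infinite strictly descending chain of submodules.
The module and all the factors of this chain have GK-dimension $0$.
So GK-dimension is not finitely partitive.

Finally, let $\mathcal U_i$ be the lattice of upward closed subsets of $\bN_0^i$.
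The sets $\{\,a:a_i\ge j\,\}$, for $j\ge0$, form a descending chain in $\mathcal U_i$ in which every interval between consecutive terms is isomorphic to $\mathcal U_{i-1}$.
By induction, $\mathcal U_i$ has deviation at least $i$.
Thus $R/(x-i)R$ has Krull dimension at least $i$, for every $i\ge1$.
\end{proof}

\begin{remark}
The same ring gives an example over $\bC$.
It has GK-dimension $2$ over $\bC$, because each $Z_m$ has transcendence degree $2$.
In a torsion module, the $R_m$-submodule generated by finitely many elements is finite-dimensional over $\bC(s)$.
Finitely many elements of $R_m$ act on it by matrices with entries in an affine subalgebra of $\bC(s)$.
So every nonzero torsion module has GK-dimension $1$ over $\bC$, and finite partitivity fails again.
\end{remark}

\section{Dualizing complexes}\label{s:dualizing}

For the definition of an Auslander dualizing complex, see \cite[Definitions 1.1, 2.1, and 2.2]{YZ}.
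We need only the following two facts.
Let $R$ be a noetherian $k$-algebra that is a domain and has such a complex, and let $j$ be the associated grade, which is an integer on each nonzero finitely generated module.
\begin{itemize}
\item[(D1)] For finitely generated $M$ and $N\subseteq M$, one has $j(M)=\min\{j(N),j(M/N)\}$.
Moreover, there is no infinite chain $M=M_0\supsetneq M_1\supsetneq\cdots$ with $j(M_l/M_{l+1})=j(M)$ for all $l$ \cite[Theorem 2.10]{YZ}.
\item[(D2)] If $a\in R$ is a nonzero nonunit, then $j(R/aR)=j(R)+1$ \cite[Lemma 6.11 and the proof of Theorem 6.15]{BBNS}.
\end{itemize}

Let $\operatorname{char}k=0$, let $n\ge2$, and let $q_1,\dots,q_n$ be distinct prime numbers.
Let $C=k[x_1^{\pm1},\dots,x_n^{\pm1}]$, with the automorphism $\sigma(x_l)=q_lx_l$.
For $i\in\bZ$ put $\fm_i=\sigma^i\big((x_1-1,\dots,x_n-1)\big)$.
These maximal ideals are distinct, and by Lemma~\ref{l:exp} a nonzero element of $C$ lies in only finitely many of them.
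Let
\[
  R=\bigoplus_{i\in\bZ}I_it^i\subseteq C[t^{\pm1};\sigma],\qquad
  I_i=\begin{cases}\fm_0\fm_1\cdots\fm_{i-1}&\text{if }i>0,\\ C&\text{if }i\le0,\end{cases}
\]
where $tc=\sigma(c)t$.
This is one of the rings $B(Z,H,J)$ of \cite{BR}.
That it is noetherian is shown there for algebraically closed $k$; we include the short argument for our special case.

\begin{lemma}\label{l:BR}
The ring $R$ is an affine noetherian domain, and $\GKdim R=n+1$.
\end{lemma}

\begin{proof}
The algebra $R$ is generated by the $x_l^{\pm1}$, the $(x_l-1)t$, and $t^{-1}$.
It contains a quantum affine space of dimension $n+1$ and is contained in a quantum torus of the same dimension.
So it is a domain of GK-dimension $n+1$.

Let $J=\bigoplus_iJ_it^i$ be a nonzero graded right ideal.
Then $J_i\fm_i\subseteq J_{i+1}\subseteq J_i$ for all $i$.
Choose $N\ge0$ with $J_i=J_{-N}$ for all $i\le-N$, and choose $0\ne c\in J_{-N}$.
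For all large $i$ we have $c\notin\fm_i$.
Since $c\,\fm_{-N}\cdots\fm_{i-1}\subseteq J_i$, the ideals $J_i$ and $\fm_i$ are then comaximal, and
\[
  J_{i+1}\subseteq J_i\cap\fm_i=J_i\fm_i.
\]
So $J$ is generated by finitely many of its components, and hence is finitely generated.
A $\bZ$-graded ring whose graded right ideals are finitely generated is right noetherian \cite[Theorem 5.4.7]{NV}.
The opposite ring has the same form as $R$, with $\sigma^{-1}$ and $\fm_{-1}$ in place of $\sigma$ and $\fm_0$.
Hence $R$ is also left noetherian.
\end{proof}

\begin{theorem}\label{t:dualizing}
The affine noetherian domain $R$, of GK-dimension $n+1$, has no Auslander dualizing complex.
Moreover, $\GKdim R/t^{-1}R=1$.
\end{theorem}

\begin{proof}
Put $\fn=\fm_{-1}=(x_1-q_1,\dots,x_n-q_n)$, which is comaximal with every $I_i$.
The component of $t^{-1}R$ in degree $i$ is $\fn I_it^i$ for $i\ge0$, and $Ct^i$ for $i<0$.
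So $R/t^{-1}R$ is one-dimensional in each degree $i\ge0$ and zero in negative degrees.
It therefore has GK-dimension $1$.

Suppose that $R$ has an Auslander dualizing complex, with grade $j$.
Let $a=x_1-q_1$.
Then $aR\subseteq\fn R\subseteq t^{-1}R\ne R$.
By (D1) and (D2),
\[
  j(R)+1=j(R/aR)\le j(R/\fn R)\le j(R/t^{-1}R)=j(R)+1.
\]
Hence $j(R/\fn R)=j(R/aR)$.

For $l\ge0$, consider the ideal
\[
  \fa_l=\big(x_1-q_1,\ \dots,\ x_{n-1}-q_{n-1},\ (x_n-q_n)^l\big)
\]
of $C$.
It contains $a$ because $n\ge2$.
Left multiplication by $(x_n-q_n)^l$ induces a homomorphism $R/\fn R\to\fa_lR/\fa_{l+1}R$.
In degree $i$ this is a map $I_i/\fn I_i\to\fa_lI_i/\fa_{l+1}I_i$ of $C$-modules annihilated by $\fn$.
Localizing at $\fn$ identifies it with the isomorphism $C/\fn\to\fa_l/\fa_{l+1}$.
Thus the modules $\fa_lR/aR$ form an infinite descending chain in $R/aR$ with every factor isomorphic to $R/\fn R$.
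This contradicts (D1).
\end{proof}

\begin{remark}
All three of our rings have bounded factorizations.
For the ring of Section~\ref{s:exact}, this is a case of \cite[Corollary 3.7]{BBNS}.
For the other two it suffices, by \cite[Theorem 2.3]{BBNS}, to give a function $R\setminus\{0\}\to\bN_0$ that is additive on products and vanishes only on units.

In Section~\ref{s:partitive}, take the difference between the highest and the lowest degree in $x$.
If it vanishes on $a$, then $a=\lambda x^i$ with $\lambda\in R\cap L$.
This $\lambda$ is algebraic over $k$, so it is a unit of $R$.

In the present section, let $a=\sum_{i=l}^ma_it^i$ with $a_l,a_m\ne0$.
Take
\[
  (m-l)+\omega(a_m)+\Big(\sum_{i\in\bZ}\ord_{\fm_i}(a_m)-m\Big),
\]
where $\omega$ counts prime factors in $C$ with multiplicity.
Each of the three summands is additive on products and nonnegative on $R$, and all three vanish only if $a\in C^\times$.
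\end{remark}

The constructions of Sections \ref{s:exact} and \ref{s:partitive} both use infinitely many generators.
This leaves the following problem.

\begin{question}
Is GK-dimension exact, or finitely partitive, for every \emph{affine} noetherian algebra of finite GK-dimension?
\end{question}

\end{document}
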